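\documentclass{webofc}
\usepackage[varg]{txfonts}
\usepackage{hyperref}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Probing the chirality of \texorpdfstring{$\bm{b\to u\ell\nu_\ell}$}{b -> u l nu} decays with an inclusive--exclusive sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\abstract{
We combine the $\bar B^0\to\pi^+\ell^-\bar\nu_\ell$ and $B^-\to\rho^0\ell^-\bar\nu_\ell$ rates with the $\bar B\to X_u\ell^-\bar\nu_\ell$ rate above a lepton energy of $2.1$~GeV, for the general dimension-six Hamiltonian with five complex couplings. We show that the values of $|V_{ub}|$ extracted from the three rates under Standard Model assumptions obey
$0.39|V_{ub}|_\pi^2+0.61|V_{ub}|_\rho^2-|V_{ub}|_E^2\geq0.51|V_{ub}\epsilon_R|^2$,
where $\epsilon_R$ is the right-handed coupling. The relation holds for all values of the couplings and for every non-negative shape function, with the inclusive New Physics terms taken at tree level and leading twist. It lifts a flat direction of the existing global fits, the relative phase of the vector and axial couplings. With published data, and with no prior or benchmark for $|V_{ub}|$, the right-handed share of the interaction is below $0.40$ at $95\%$ CL. The $V+A$ solution, which in those fits is degenerate with $V-A$, is disfavored by more than $3\sigma$.}

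\maketitle

\section{Introduction}
Charmless semileptonic $B$ decays measure the Cabibbo-Kobayashi-Maskawa element $|V_{ub}|$ and test the $V-A$ structure of the Standard Model (SM). The two tasks are linked, because New Physics (NP) would shift the values of $|V_{ub}|$ extracted from different modes by different amounts.

This possibility has been studied for right-handed currents \cite{Crivellin,BGI,BLT}, and Ref.~\cite{CP} argued from total rates that NP does not explain the observed differences. Global fits of the exclusive modes have been performed with real couplings \cite{Leljak}, in the Standard Model Effective Field Theory \cite{Greljo}, and most recently with five complex couplings and Belle~II data \cite{DLFP,DM}. They leave the chirality of the quark current undetermined. Ref.~\cite{Leljak} finds a mostly left-handed and a mostly right-handed solution with the same $\chi^2$. In Refs.~\cite{DLFP,DM} the phases of the vector and axial couplings are unresolved, and the constraints are given for three benchmark values of $|V_{ub}|$. Angular distributions have been proposed as the way forward \cite{BLT,Leljak}. Electric dipole moments, hadronic decays and collider searches also constrain right-handed currents \cite{ET,Alioli,BEI}, but they require assumptions on the origin of the operator.

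Here we show that existing data on the inclusive lepton endpoint already supply information on the chirality. We use two known ideas. The first is that a lepton spectrum measures chirality, as in muon decay \cite{Michel} and in $b\to c$ transitions \cite{Voloshin}. The second is that NP can cancel in a weighted sum of rates \cite{Blanke,Duan}. Our result, which to our knowledge is new, is a sum rule whose remainder is non-negative for all ten real NP parameters and does not contain the left-handed coupling. In what follows we derive it, obtain an upper bound on the endpoint determination of $|V_{ub}|$, and constrain the flat direction of Refs.~\cite{DLFP,DM}.

\section{Framework}
We start from the Hamiltonian of Refs.~\cite{DLFP,DM}, with $V_{ub}$ absorbed in the couplings:
\begin{align}
\mathcal H_{\rm eff}=\frac{G_F}{\sqrt2}\Big\{&\big[C_L\,\bar u\gamma_\mu(1-\gamma_5)b+C_R\,\bar u\gamma_\mu(1+\gamma_5)b\big]\,\bar\ell\gamma^\mu(1-\gamma_5)\nu_\ell\nonumber\\
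&+\bar u(C_S+C_P\gamma_5)b\,\bar\ell(1-\gamma_5)\nu_\ell\nonumber\\
&+C_T\,\bar u\sigma_{\mu\nu}(1-\gamma_5)b\,\bar\ell\sigma^{\mu\nu}(1-\gamma_5)\nu_\ell\Big\}+{\rm h.c.}
\label{Heff}
\end{align}
In their notation $C_L=V_{ub}(1+\epsilon_V)$ and $C_j=V_{ub}\epsilon_j$ for $j=R,S,P,T$. The vector and axial couplings are
\begin{equation}
C_{1,2}=C_L\pm C_R=V_{ub}(1+\epsilon_{1,2}).
\end{equation}
As in those works, the couplings are defined at the scale $m_b$ and are equal for $\ell=e,\mu$. For each decay and phase-space region $i$ we define
\begin{equation}
R_i\equiv|V_{ub}|_i^2=\frac{\Delta\mathcal B_i}{\tau_B\,\zeta_i},\qquad
\zeta_i=\frac{\Delta\Gamma_i^{\rm SM}}{|V_{ub}|^2},
\end{equation}
so that $|V_{ub}|_i$ is the value an SM analysis of that rate would report.

\subsection{Exclusive modes}
We first identify what the exclusive fits cannot measure. Consider a rate summed over spins and integrated over angles. Parity forbids interference between $(C_1,C_S)$ and $(C_2,C_P)$. Angular momentum forbids interference between $C_{S,P}$, which produce the lepton pair with $J=0$, and $C_T$, which produces it with $J=1$. The form factors are real. Hence, for any lepton mass, the leptonic rate and the $\pi$ and $\rho$ spectra in $q^2$ depend only on
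\begin{equation}
|C_{1,2,S,P,T}|^2,\quad {\rm Re}(C_SC_1^*),\quad {\rm Re}(C_1C_T^*),\quad {\rm Re}(C_TC_2^*),\quad {\rm Re}(C_2C_P^*).
\label{inv}
\end{equation}
The same holds for their derivatives with respect to the form-factor parameters, and so for the theoretical covariance and the whole likelihood of Refs.~\cite{DLFP,DM}.

A change of the benchmark $|V_{ub}|$ is therefore a reparametrization of that likelihood. The common phase of the $C_j$ drops out, as it does from every observable generated by Eq.~\eqref{Heff} alone. If $C_T=0$, the pairs $(C_1,C_S)$ and $(C_2,C_P)$ can also be rotated separately, and
\begin{equation}
\phi=\arg(C_1C_2^*)
\end{equation}
is exactly flat, however precise the spectra are. This phase is physical. For $|C_1|=|C_2|$ it interpolates between $V-A$ at $\phi=0$ and $V+A$ at $\phi=180^\circ$.

From now on we set $m_u=0$, and $m_\ell=0$ in the semileptonic modes. With $m$ the final meson mass and $\lambda=\lambda(m_B^2,m^2,q^2)$ the K\"all\'en function, the distributions read \cite{Sakaki}
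\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{c\,G_F^2\lambda^{1/2}}{192\pi^3m_B^3}\sum_{j=1,2,S,P,T}h_j(q^2)\,|C_j|^2 .
\end{equation}
For $\pi^+$ one has $c=1$, $h_2=h_P=0$ and
\begin{equation}
h_1=\lambda f_+^2,\qquad h_T=\frac{8q^2\lambda f_T^2}{(m_B+m)^2},\qquad h_S=\frac{3q^2(m_B^2-m^2)^2f_0^2}{2m_b^2}.
\end{equation}
For $\rho^0$, in the form-factor basis of Ref.~\cite{BSZ}, one has $c=1/2$, $h_S=0$ and
\begin{align}
h_1&=\frac{2q^2\lambda V^2}{(m_B+m)^2},\qquad h_2=2q^2(m_B+m)^2A_1^2+64m_B^2m^2A_{12}^2,\qquad h_P=\frac{3q^2\lambda A_0^2}{2m_b^2},\nonumber\\
h_T&=16\lambda T_1^2+16(m_B^2-m^2)^2T_2^2+\frac{128q^2m_B^2m^2T_{23}^2}{(m_B+m)^2}.
\end{align}
Integration over a $q^2$ interval gives
\begin{align}
R_\pi&=|C_1|^2+t_\pi|C_T|^2+s_\pi|C_S|^2,\nonumber\\
R_\rho&=v|C_1|^2+(1-v)|C_2|^2+t_\rho|C_T|^2+p_\rho|C_P|^2,
\label{Rexcl}
\end{align}
where the coefficient of $|C_j|^2$ is $\int dq^2\lambda^{1/2}h_j\big/\int dq^2\lambda^{1/2}(h_1+h_2)$.

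\subsection{\texorpdfstring{Inclusive $\boldsymbol{\bar B\to X_u\ell^-\bar\nu_\ell}$ mode}{Inclusive mode}}
For the decay $b\to u\ell\bar\nu$ we introduce
\begin{equation}
X=(p_b\!\cdot\! p_\nu)(p_u\!\cdot\! p_\ell),\qquad Y=(p_b\!\cdot\! p_\ell)(p_u\!\cdot\! p_\nu),\qquad Z=(p_b\!\cdot\! p_u)(p_\ell\!\cdot\! p_\nu).
\end{equation}
The spin-summed tree-level matrix element is
\begin{align}
|\mathcal M|^2\propto{}&|C_L|^2X+|C_R|^2Y+\tfrac18\big(|C_S|^2+|C_P|^2\big)Z+4|C_T|^2(2X+2Y-Z)\nonumber\\
&+\eta\,{\rm Re}\big[(C_S-C_P)C_T^*\big](X-Y),
\label{M2}
\end{align}
where the sign $\eta=\pm1$ will play no role. To obtain the tensor terms, note that operators interfere only if they produce the same $u$ and $\ell$ chiralities. This singles out $C_T$ and $C_{SL}=(C_S-C_P)/2$. Let $a_X,a_Y,a_Z$ be the three pairwise contractions of the four left-handed spinors, whose spin-summed squares are proportional to $X,Y,Z$. They satisfy $a_X+a_Y+a_Z=0$, and by the Fierz identity the amplitude is $\frac12C_{SL}a_Z\pm2C_T(a_X-a_Y)$. Squaring it gives the terms above.

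The three structures are related by permutations of massless particles and have equal phase-space integrals. In $x=2E_\ell/m_b$, their normalized lepton spectra are those of muon decay:
\begin{equation}
w_X=w_Z=2x^2(3-2x),\qquad w_Y=12x^2(1-x).
\end{equation}
At leading twist, Fermi motion is included by replacing $m_b$ with a variable $m_*\leq m_B$ and averaging over it with a shape function $F(m_*)\geq0$ \cite{Neubert,DFN}. We absorb all powers of $m_*$ in $F$ and assume nothing else about it.

The experiments require a lepton energy above $E_0$ in the $\Upsilon(4S)$ frame, where the $B$ meson has velocity $\beta=0.064$ and Lorentz factor $\gamma$. A lepton of energy $E$ in the $B$ frame passes this cut with probability
\begin{equation}
\alpha(E)=\min\left\{1,\ \max\left[0,\ \frac{1+\beta-E_0/(\gamma E)}{2\beta}\right]\right\}.
\end{equation}
We define
\begin{equation}
I_k(m_*)=\int_0^1dx\,w_k(x)\,\alpha(m_*x/2),\qquad r=\frac{\int dm_*F\,I_Y}{\int dm_*F\,I_X}.
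\end{equation}
Since $I_Z=I_X$, Eq.~\eqref{M2} gives for the endpoint rate
\begin{align}
R_E={}&|C_L|^2+r|C_R|^2+\tfrac18\big(|C_S|^2+|C_P|^2\big)+(4+8r)|C_T|^2\nonumber\\
&+\eta(1-r)\,{\rm Re}\big[(C_S-C_P)C_T^*\big].
\label{RE}
\end{align}
The shape function thus enters all NP terms through the single number $r$.

We now show that, for every $F\geq0$,
\begin{equation}
0\leq r\leq\bar r\equiv I_Y(m_B)/I_X(m_B).
\label{rbound}
\end{equation}
The function $\alpha(e^y)$ is non-decreasing in $y$, and concave where it is positive. Its logarithm is therefore concave. For $m_*\leq m_B$ it follows that
\begin{equation}
g(x)=\alpha(m_*x/2)/\alpha(m_Bx/2)
\end{equation}
is non-decreasing on the support of the denominator. The ratio $\psi=w_Y/w_X=6(1-x)/(3-2x)$ is instead decreasing. Hence $[g(x)-g(x')][\psi(x)-\psi(x')]\leq0$ for all $x,x'$ in that support. Averaging over $x$ and $x'$ with the probability density $w_X(x)\alpha(m_Bx/2)/I_X(m_B)$ gives Chebyshev's inequality $\langle g\psi\rangle\leq\langle g\rangle\langle\psi\rangle$. This is $I_Y(m_*)\leq\bar r\,I_X(m_*)$, and integration against $F$ proves Eq.~\eqref{rbound}.

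To evaluate $\bar r$, let $x_0=2E_0/m_B$. At an angle $\theta$ to the boost, the cut is $x>\xi=x_0/[\gamma(1+\beta\cos\theta)]$. The accepted fractions of $w_X$ and $w_Y$ are $1-2\xi^3+\xi^4$ and $1-4\xi^3+3\xi^4$. For $x_0\leq\gamma(1-\beta)$, the average over $\cos\theta$ yields
\begin{equation}
\bar r=\frac{1-4\gamma x_0^3+3\gamma^2(1+\beta^2/3)x_0^4}{1-2\gamma x_0^3+\gamma^2(1+\beta^2/3)x_0^4}.
\label{rbar}
\end{equation}
This gives $\bar r=0.483$, $0.415$ and $0.343$ for $E_0=2.1$, $2.2$ and $2.3$~GeV.

\subsection{Sum rule}
We form the weighted mean
\begin{equation}
\Sigma=aR_\pi+bR_\rho,\qquad b=\frac1{2(1-v)},\qquad a=1-b.
\end{equation}
With these weights, both $|C_1|^2$ and $|C_2|^2$ have coefficient $1/2$. Therefore
\begin{equation}
\Sigma=|C_L|^2+|C_R|^2+s|C_S|^2+p|C_P|^2+t|C_T|^2,
\label{Sigma}
\end{equation}
with $s=as_\pi$, $p=bp_\rho$ and $t=at_\pi+bt_\rho$. Subtracting Eq.~\eqref{RE} eliminates $C_L$:
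\begin{align}
\Sigma-R_E={}&(1-r)|C_R|^2+(s-\tfrac18)|C_S|^2+(p-\tfrac18)|C_P|^2+(t-4-8r)|C_T|^2\nonumber\\
&-\eta(1-r)\,{\rm Re}\big[(C_S-C_P)C_T^*\big].
\label{sumrule}
\end{align}
For $s,p>1/8$ we complete the squares in $C_S$ and $C_P$ and obtain
\begin{align}
\Sigma-R_E&\geq(1-r)|C_R|^2+\kappa(r)|C_T|^2,\label{ineq}\\
\kappa(r)&=t-4-8r-\frac{(1-r)^2}{4}\left(\frac1{s-1/8}+\frac1{p-1/8}\right).\label{kappa}
\end{align}
We find below that $\kappa>0$, so that $R_E\leq\Sigma$ for all couplings.

No other weights give an upper bound on $R_E$ that is saturated in the SM. Saturation requires $a+b=1$. The term $2[a+b(2v-1)]\,{\rm Re}(C_LC_R^*)$ must also vanish, because it is linear in $C_R$ and can have either sign. These two conditions fix $a$ and $b$.

The result extends to any number of massless neutrinos of either chirality. Different species add incoherently, and parity maps the operators with a right-handed neutrino onto Eq.~\eqref{Heff}. In that case $|C_R|^2$ stands for the sum over the vector operators with opposite quark and neutrino chiralities.

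\section{Data and methods}
For $B\to\pi$ we use $q^2>16~{\rm GeV}^2$, where lattice QCD is most precise and $t_\pi$ is large. We take the lattice-only form factors of Ref.~\cite{FNAL}, whose $z$-expansion coefficients are $(0.407,-0.65,-0.46,0.4)$ for $f_+$, $(0.507,-1.77,1.27,4.2)$ for $f_0$ and $(0.393,-0.65,-0.6,0.1)$ for $f_T$. For $B\to\rho$ we use the full $q^2$ range and the form factors of Ref.~\cite{BSZ}, with the parameters listed in Table~I of Ref.~\cite{BPR}. The masses are $m_B=5.279$, $m_\pi=0.1396$, $m_\rho=0.775$ and $m_b=4.186$~GeV.

The integrals can be evaluated by hand. For an interval of length $D$ we set $q^2=q^2_{\max}-Du^2$, which makes each integrand a smooth even function of $u$ that vanishes at $u=0$. The seven-point Gauss-Legendre rule then needs only the nodes $u=0.9491,\,0.7415,\,0.4058$, with weights $\omega=0.1295,\,0.2797,\,0.3818$. Thus $\int dq^2\lambda^{1/2}h_j\simeq\sum Wh_j$, with $W=2Du\omega\lambda^{1/2}$. The terms are listed in Table~\ref{tabnodes}.

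\begin{table}[h]
\centering
\caption{Nodes, weights and integrands, in powers of GeV.}
\label{tabnodes}
\begin{tabular}{lrrrrrr}
\hline
 & $q^2$ & $W$ & $h_1$ & $h_2$ & $h_T$ & $h_S$ or $h_P$\\
\hline
$\pi$ & 17.03 & 27.52 & 93.6 & 0 & 399 & 172\\
 & 20.69 & 30.45 & 118.8 & 0 & 625 & 398\\
 & 24.70 & 9.13 & 121.6 & 0 & 765 & 1118\\
\hline
$\rho$ & 2.01 & 125.4 & 9.4 & 112.7 & 1932 & 17.5\\
 & 9.13 & 147.4 & 53.4 & 196.6 & 2882 & 96.3\\
 & 16.94 & 51.0 & 96.3 & 392.5 & 4595 & 168.3\\
\hline
\end{tabular}
\end{table}

The sums give
\begin{align}
\zeta_\pi&=1.72~{\rm ps}^{-1},& t_\pi&=5.07,& s_\pi&=3.71,\nonumber\\
\zeta_\rho&=9.10~{\rm ps}^{-1},& t_\rho&=11.69,& p_\rho&=0.324,\qquad v=0.181,
\end{align}
and hence
\begin{equation}
a=0.389,\qquad b=0.611,\qquad s=1.44,\qquad p=0.198,\qquad t=9.11.
\label{coeff}
\end{equation}
As a check, the branching fraction $1.35\times10^{-4}$ of Ref.~\cite{BPR} gives $|V_{ub}|_\rho=3.01\times10^{-3}$ with our $\zeta_\rho$. The full fit in that reference gives $(2.96\pm0.29)\times10^{-3}$.

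The last five Belle~II bins of the pion mode sum to $0.418\times10^{-4}$ \cite{BelleII}. We assign this sum a $10\%$ error, about twice the relative error of the total branching fraction. For the $\rho^0$ mode Belle~II measures $(1.625\pm0.197)\times10^{-4}$, but requires a lepton momentum above $1.4$~GeV. A right-handed current would lower that efficiency, and this would make our limit too strong. Our default is therefore the larger hadronic-tag result of Belle, $(1.83\pm0.14)\times10^{-4}$, obtained with much lower lepton thresholds \cite{Belle}. The pion efficiency is not affected by $C_R$, which leaves its angular distribution unchanged.

We assign errors of $10\%$ to $\zeta_\pi$ and $20\%$ to $\zeta_\rho$, which cover the theory errors quoted in Ref.~\cite{BelleII}. With $\tau_{B^0}=1.517$~ps and $\tau_{B^-}=1.638$~ps we find, in units of $10^{-6}$,
\begin{equation}
R_\pi=16.0\pm2.3,\qquad R_\rho=12.3\pm2.6,\qquad\Sigma=13.7\pm1.8 .
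\label{inputs}
\end{equation}
The Belle~II $\rho^0$ rate gives instead $R_\rho=10.9\pm2.5$ and $\Sigma=12.9\pm1.8$.

For the endpoint we use the BaBar result for $2.1$--$2.7$~GeV \cite{BaBar}, obtained with the SM calculation of Ref.~\cite{GGOU}. We round it to
\begin{equation}
|V_{ub}|_E=(3.9\pm0.3)\times10^{-3},
\end{equation}
where the error includes the shape-function and QCD uncertainties of $\zeta_E$. The four calculations compared by BaBar give central values from about $3.8$ to $4.5\times10^{-3}$. As a cross-check we use CLEO \cite{CLEO}, where the shape function is taken from $B\to X_s\gamma$. We neglect the small rate beyond the upper edge of each window.

Our parameter of interest is the right-handed share of Eq.~\eqref{Sigma},
\begin{equation}
f_R=|C_R|^2/\Sigma\in[0,1].
\end{equation}
For $\kappa\geq0$, Eqs.~\eqref{rbound} and \eqref{ineq} imply
\begin{equation}
\varrho\equiv R_E/\Sigma\leq1-(1-\bar r)f_R,
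\label{ratio}
\end{equation}
whatever the other couplings are. The dominant errors are normalization errors, so we treat the measured $\ln\hat\varrho$ as Gaussian. Its width $\sigma$ is the sum in quadrature of the relative errors of $R_E$ and $\Sigma$. The one-sided $95\%$ CL limit, and the significance $N_\sigma$ with which $f_R=1$ is rejected, are then
\begin{equation}
f_R\leq\frac{1-\hat\varrho\,e^{-1.645\sigma}}{1-\bar r},\qquad N_\sigma=\frac{\ln(\hat\varrho/\bar r)}{\sigma}.
\label{limit}
\end{equation}
No marginalization is needed, because Eq.~\eqref{ratio} holds at every point of parameter space.

\section{Analysis and results}
\subsection{\texorpdfstring{Bound on the endpoint determination of $|V_{ub}|$}{Bound on the endpoint determination of |Vub|}}
Inserting Eq.~\eqref{coeff} in Eq.~\eqref{kappa} gives $\kappa(r)=5.11-8r-3.62(1-r)^2$. This function decreases on $[0,1]$ and equals $0.28$ at $r=0.483$. It is therefore positive for every shape function when $E_0\geq2.1$~GeV, and we arrive at our main result:
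\begin{equation}
0.39\,|V_{ub}|_\pi^2+0.61\,|V_{ub}|_\rho^2-|V_{ub}|_E^2\ \geq\ 0.51\,|V_{ub}\,\epsilon_R|^2 .
\label{main}
\end{equation}

The leptonic mode enlarges the margin in $\kappa$. The limit $\mathcal B(B^-\to\mu^-\bar\nu_\mu)<8.6\times10^{-7}$ is equivalent to $|C_2+63C_P|<5.5\times10^{-3}$ \cite{DLFP}. Together with Eqs.~\eqref{Rexcl} and \eqref{inputs}, it gives $|C_P|\lesssim0.16\times10^{-3}$, while $|C_T|\lesssim1.0\times10^{-3}$. The $C_P$ terms in Eq.~\eqref{sumrule} are then at most about $1\%$ of $\Sigma$. Without them, $\kappa$ is replaced by
\begin{equation}
\kappa_0(r)=5.11-8r-0.19(1-r)^2\geq1.19 .
\end{equation}

It follows from Eq.~\eqref{main} that no combination of dimension-six operators can raise $|V_{ub}|_E$ above
\begin{equation}
\sqrt\Sigma=(3.71\pm0.25)\times10^{-3},
\end{equation}
or above $(3.59\pm0.25)\times10^{-3}$ with Belle~II data alone. This applies in particular to the solutions of Refs.~\cite{DLFP,DM} for the benchmark $|V_{ub}|=4.19\times10^{-3}$, which is motivated by inclusive measurements. The couplings that lower the exclusive rates to their measured values lower the endpoint rate at least as much as they lower $\Sigma$.

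The total inclusive rate is Eq.~\eqref{RE} with $r=1$, so that $R_{\rm tot}\leq\Sigma+2.89|C_T|^2$. Only the tensor operator can raise it above $\Sigma$. Combining this with $R_E\leq\Sigma-1.19|C_T|^2$, valid for negligible $C_P$, we obtain
\begin{equation}
0.29\,R_{\rm tot}+0.71\,R_E\leq\Sigma .
\end{equation}
NP can thus put the total-rate determination above the exclusive mean only by putting the endpoint determination below it.

\subsection{Constraints on NP couplings}
Table~\ref{tabres} collects the results of Eq.~\eqref{limit}. With all the other complex couplings free, the default inputs give
\begin{equation}
f_R\leq0.40\qquad(95\%~{\rm CL}).
\label{fR}
\end{equation}
The purely right-handed solution, which has the same likelihood as the SM in Refs.~\cite{Leljak,DLFP,DM}, is rejected at $4.1\sigma$. If the errors of $R_E$ and $\Sigma$ are treated as additive, the test reads $R_E-\bar r\,\Sigma=(8.6\pm2.5)\times10^{-6}$, or $3.4\sigma$.

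\begin{table}[h]
\centering
\caption{Upper limit on $f_R$ at $95\%$ CL, and significance of the rejection of $f_R=1$. The rows share inputs and are not combined.}
\label{tabres}
\begin{tabular}{lcccccc}
\hline
Input & $10^3|V_{ub}|_E$ & $\bar r$ & $\hat\varrho$ & $\sigma$ & $f_R^{\max}$ & $N_\sigma$\\
\hline
Default & $3.9\pm0.3$ & 0.483 & 1.11 & 0.204 & 0.40 & 4.1\\
Belle II $\rho^0$ rate & $3.9\pm0.3$ & 0.483 & 1.18 & 0.207 & 0.31 & 4.3\\
Lower $|V_{ub}|_E$ & $3.75\pm0.30$ & 0.483 & 1.02 & 0.208 & 0.53 & 3.6\\
$\bar r$ raised by $20\%$ & $3.9\pm0.3$ & 0.580 & 1.11 & 0.204 & 0.49 & 3.2\\
CLEO, $E_0=2.2$ GeV & $4.08\pm0.63$ & 0.415 & 1.21 & 0.336 & 0.52 & 3.2\\
CLEO, $E_0=2.3$ GeV & $4.27\pm0.65$ & 0.343 & 1.33 & 0.332 & 0.35 & 4.1\\
\hline
\end{tabular}
\end{table}

A limit on the coupling itself follows from Eq.~\eqref{ineq} and $\Sigma-R_E=(-1.5\pm3.0)\times10^{-6}$:
\begin{equation}
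|V_{ub}\,\epsilon_R|=\tfrac12|V_{ub}|\,|\epsilon_1-\epsilon_2|\leq2.6\times10^{-3}\qquad(95\%~{\rm CL}).
\end{equation}
It holds for any $|V_{ub}|$. By comparison, the exclusive data allow $|C_R|=(|C_1|+|C_2|)/2=3.7\times10^{-3}$ at no cost in likelihood.

We turn to the exact flat direction, $C_T=0$ with arbitrary $C_S$ and $C_P$. At $95\%$ CL we have $R_E\geq0.793\,\Sigma$. Since $0.793\,s$ and $0.793\,p$ both exceed $1/8$, Eqs.~\eqref{RE} and \eqref{Sigma} imply $0.207|C_L|^2\geq0.310|C_R|^2$. Consequently
\begin{equation}
{\rm Re}(C_1C_2^*)=|C_L|^2-|C_R|^2\geq0.199\,\big(|C_L|^2+|C_R|^2\big)\geq0.199\,|C_1||C_2|,
\end{equation}
where we used $|C_L|^2+|C_R|^2=(|C_1|^2+|C_2|^2)/2$. The full circle allowed by the $q^2$ spectra is reduced to
\begin{equation}
|\phi|<79^\circ\qquad(95\%~{\rm CL}).
\end{equation}

These results rest on three approximations.

First, Eq.~\eqref{RE} gives the NP terms relative to the SM at tree level and leading twist. Higher orders are included only in the published $\zeta_E$. We have not computed the $\mathcal O(\alpha_s)$ corrections to the NP terms. Nor have we computed the subleading shape functions and four-quark contributions \cite{LLW}, the latter of which can induce $C_L$--$C_R$ interference. The bound $\bar r$ leaves some room for such effects, since it is reached only if the $b$ quark always carries the whole meson momentum. The fourth row of Table~\ref{tabres} shows the effect of a further $20\%$ increase, for which $\kappa_0$ is still positive.

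Second, Eq.~\eqref{coeff} uses central form factors and massless leptons. An overall rescaling of the form factors of either mode cancels in these coefficients. If $t_\pi$ and $t_\rho$ were both $20\%$ smaller, $\kappa_0(\bar r)$ would be $-0.63$. The bound $|C_T|^2\leq R_\rho/t_\rho$ would then limit the violation of Eq.~\eqref{main} to $6\%$ of $\Sigma$, less than half the error on $\Sigma$. Terms linear in $m_\mu$ require a non-zero $C_{S,P,T}$ and are of relative order $m_\mu/\sqrt{q^2}$, a few percent.

Third, as in the earlier global fits, the published rates rely on SM efficiencies and background models. We chose the tagged $\rho^0$ rate to reduce this dependence. The last row of Table~\ref{tabres}, where the charm background is small, checks the subtraction of that background.

\section{Conclusions}
We have derived a sum rule that connects the $B\to\pi\ell\nu$ and $B\to\rho\ell\nu$ rates to the inclusive lepton endpoint for the general dimension-six Hamiltonian. At tree level and leading twist its remainder is non-negative for all complex couplings and every non-negative shape function. NP therefore cannot raise the endpoint value of $|V_{ub}|^2$ above a fixed mean of the two exclusive values.

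The sum rule constrains a direction that the global fits of Refs.~\cite{Leljak,DLFP,DM} leave open. Of the two phases unresolved in Refs.~\cite{DLFP,DM}, the common one is unobservable in these decays. The relative one is restricted to $|\phi|<79^\circ$ for $C_T=0$, where it was exactly flat. With all couplings free we find $f_R\leq0.40$ and $|V_{ub}\epsilon_R|\leq2.6\times10^{-3}$ at $95\%$ CL. The $V+A$ solution is disfavored by more than $3\sigma$ for each set of inputs considered.

We have not repeated the binned fit, and we do not improve its bounds on the scalar and tensor couplings. Eq.~\eqref{RE} can be added to that fit as one further measurement, with the single bounded nuisance parameter $r$. A tagged endpoint measurement at Belle~II and better $B\to\rho$ form factors would directly tighten the limits.

\end{document}
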